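# Logarithm law and extreme cusp excursions for the Weil–Petersson geodesic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how closely a random Weil–Petersson geodesic approaches the boundary of the moduli space $\mathcal M_{g,n}$, for all $3g-3+n\ge1$. For nonincreasing $\psi$, the systole along almost every geodesic falls below $\psi(t)$ at arbitrarily large times $t$ if and only if $\int^\infty\psi^{3/2}dt=\infty$. The least systole up to time $T$ is $T^{-2/3+o(1)}$ almost surely, and has exact order $T^{-2/3}$ in probability. Analogous sharp laws hold for every boundary stratum and every point of the Deligne–Mumford compactification. The proof uses one accelerated coding for all strata and a Galambos-type bound for its digits. It needs no rate of mixing.

## 1. Introduction

Khinchin's theorem on continued fractions describes the cusp excursions of a typical geodesic on the modular surface. Sullivan [Sul82] extended it to hyperbolic manifolds and deduced the logarithm law. Such laws were later proved for Teichmüller geodesics [Mas93] and for locally symmetric spaces [KM99].

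Pollicott [Pol09] derived the distribution of the highest excursion on the modular surface from Galambos' theorem on the largest partial quotient [Gal72]. Kim, Lee and Lim [KLL26] treated a surface with two cusps. They splice together two accelerated continued fraction algorithms, so that an excursion into either cusp becomes one digit of a single expansion.

We study cusp excursions for the Weil–Petersson (WP) metric on $\mathcal M=\mathcal M_{g,n}$, of complex dimension $d=3g-3+n\ge1$. The metric is incomplete. Its completion $\overline{\mathcal M}$ is the Deligne–Mumford compactification, whose boundary is stratified by the topological type of the noded surface. Write $\phi_t$ for the geodesic flow, $\gamma^v$ for the geodesic with initial vector $v$, and $m$ for the Liouville probability measure. Burns, Masur and Wilkinson [BMW12] proved that the flow is ergodic, so almost every geodesic comes arbitrarily close to the boundary. Our aim is to find the rate.

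A *target* is a set $Z\subset\overline{\mathcal M}$ of one of the following two kinds. Its *exponent* is

$$
\kappa=\kappa(Z)=\begin{cases}4k-1,& Z\text{ is the closure of a stratum with }k\ge1\text{ nodes},\\ 2d+2k-1,& Z\text{ is a single point with }k\ge0\text{ nodes}.\end{cases}
$$

### 1.1. An accelerated coding

We code a geodesic in Teichmüller space $\mathcal T$ by its visits to the translates of a small ball. We then group the symbols into blocks, ending a block only when the depth of the excursion at its beginning is known up to a factor $2$. This resembles the acceleration in [KLL26], and one rule serves all targets in a finite family.

Let $\nu_X$ be the uniform probability measure on the unit tangent sphere at $X\in\mathcal T$.

**Theorem 1.1.** *Let $\mathcal Z$ be a finite family of targets. There are constants $c,C,L>0$ with the following property. For almost every $X\in\mathcal T$, the unit sphere at $X$ carries a filtration $(\mathcal G_j)$, $\mathcal G_j$-measurable integer times $t_1<t_2<\cdots$, and $\mathcal G_{j+1}$-measurable digits $a_j^Z>0$, $Z\in\mathcal Z$, such that for $\nu_X$-almost every $v$:*

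1. $\displaystyle\frac1{2a_j^Z}\le\min_{t_j\le t\le t_j+L}\operatorname{dist}(\gamma^v(t),Z)\le\frac1{a_j^Z}$;
2. $t_j\le Cj$ *for all large $j$;*
3. $\nu_X(a_j^Z\ge x\mid\mathcal G_j)\ge c\,x^{-\kappa(Z)}$ *for all $x\ge1$.*

The proof has three ingredients: a distortion bound for large spheres, a sharp bound for the expansion of a wave front approaching a stratum, and the integrability of the time needed to read one digit.

### 1.2. Extreme excursions

Put $D_T^Z(v)=\min_{0\le t\le T}\operatorname{dist}(\gamma^v(t),Z)$.

**Theorem 1.2.** *Let $Z$ be a target with exponent $\kappa$.*

1. *Let $\psi:[0,\infty)\to(0,\infty)$ be nonincreasing. The set of $v$ with $\operatorname{dist}(\gamma^v(t),Z)\le\psi(t)$ for arbitrarily large $t$ has full measure if $\int^\infty\psi^\kappa dt=\infty$, and measure zero otherwise.*
2. *There are $c,C>0$ such that for all $y>0$,*
$$1-Cy^\kappa\le\liminf_{T\to\infty}m\{T^{1/\kappa}D_T^Z>y\}\le\limsup_{T\to\infty}m\{T^{1/\kappa}D^Z_T>y\}\le e^{-cy^\kappa}.$$
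3. *Almost surely $D_T^Z=O\big((\log\log T/T)^{1/\kappa}\big)$ and $\log D_T^Z/\log T\to-1/\kappa$.*

Let $\operatorname{sys}(X)$ be the length of the shortest closed geodesic on the hyperbolic surface $X$, and put $S_T(v)=\min_{0\le t\le T}\operatorname{sys}(\gamma^v(t))$.

**Corollary 1.3.** *Let $\psi$ be as above. For almost every $v$, the inequality $\operatorname{sys}(\gamma^v(t))\le\psi(t)$ holds for arbitrarily large $t$ if and only if $\int^\infty\psi^{3/2}dt=\infty$. Moreover,*
$$\lim_{T\to\infty}\frac{\log(1/S_T)}{\log T}=\frac23\quad\text{almost surely},$$
*and the laws of $T^{2/3}S_T$ are tight in $(0,\infty)$ as $T\to\infty$.*

The closest earlier work is by Gadre and Matheus [GM17]. For $d=1$ they proved $T^{-2/3-\varepsilon}\le S_T\le T^{-1/3+\varepsilon}$ for almost every $v$ and all large $T$, using exponential mixing [BMMW17b]. Their argument for the lower bound works in every dimension, and we repeat it in Lemma 2.1. For $d>1$, their upper bound assumes a polynomial rate of mixing. Corollary 1.3 closes the gap between the exponents and is unconditional for every $d$.

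Logarithm laws for rapidly mixing flows, such as [GN11], do not apply when $d>1$, because rapid mixing fails there [BMMW17a]. For point targets in hyperbolic manifolds, the analogue of Theorem 1.2(1) is due to Maucourant [Mau06]. The iterated logarithm in (3) is modelled on Philipp's theorem [Phi76]. We do not prove that $T^{1/\kappa}D_T^Z$ converges in distribution.

Section 2 contains the geometric estimates. Section 3 constructs the coding and bounds its return times. Section 4 estimates the digits, and Section 5 deduces Theorem 1.2 and Corollary 1.3.

## 2. The Weil–Petersson metric

### 2.1. Known results

Write $\mathcal M=\Gamma\backslash\mathcal T$, where $\Gamma$ is the mapping class group modulo the kernel of its action. Let $\overline{\mathcal T}$ be the completion of $\mathcal T$, and let $\partial$ denote the boundary of either completion. Distances to targets are measured in $\overline{\mathcal M}$. Geodesics have unit speed. For a unit vector $v$, let $K_v=-R(\cdot,v)v$, a positive operator on $v^\perp$.

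We use the following four results.

**(W1)** [Wol87, Mas76, DW03, Wol03] The space $\mathcal T$ is Kähler, negatively curved and geodesically convex. Each $\exp_X$ is a diffeomorphism from its domain onto $\mathcal T$. The space $\overline{\mathcal T}$ is CAT(0), and $\overline{\mathcal M}$ is compact. The stratum $\mathcal T_\sigma$ where a multicurve $\sigma$ with $k$ components is pinched is an isometrically embedded Riemannian manifold of dimension $2d-2k$. A segment $[X,y]$ with $X\in\mathcal T$ lies in $\mathcal T$, except possibly for $y$.

**(W2)** [Mas76, Wol08] Near a point with $k$ nodes, $\mathcal M$ is a finite quotient of a space bi-Lipschitz to the product of a Euclidean $(2d-2k)$-ball and $k$ cusps $d\rho^2+\rho^6d\theta^2$, $\theta\in\mathbb R/\mathbb Z$. The radial coordinates are comparable to the square roots of the lengths of the pinching curves.

**(W3)** [BMW12] Almost every geodesic is defined for all time. The flow is Bernoulli, so $\phi_1$ is ergodic. For some $\beta>0$ we have $\|R\|+\|\nabla R\|\ll\operatorname{dist}(\cdot,\partial)^{-\beta}$.

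**(W4)** [Wol08, Wol09, Wol12] Let $y_0\in\mathcal T_\sigma$, and let $\ell_1,\dots,\ell_k$ be the length functions of the components of $\sigma$. Let $J$ be the complex structure, and put
$$\rho_i=(2\pi\ell_i)^{1/2},\qquad N_i=\nabla\rho_i,\qquad e_i(v)=\langle v,N_i\rangle JN_i-\langle v,JN_i\rangle N_i .$$
There is a ball $\mathcal N$ about $y_0$, in which no curve outside $\sigma$ is pinched, such that for unit vectors $v$ based in $\mathcal N\cap\mathcal T$,
$$|N_i|^2=1+O(\rho_i),\qquad\langle N_i,N_l\rangle=O(\rho_i)\ \ (i\ne l),\qquad\langle N_i,JN_l\rangle=0,\tag{2.1}$$
$$\nabla_vN_i=\frac3{\rho_i}\langle v,JN_i\rangle JN_i+O(1),\tag{2.2}$$
$$K_v=\sum_{i=1}^k\frac6{\rho_i^2}\,e_i(v)\otimes e_i(v)+O\Big(\frac1{\min_i\rho_i}\Big).\tag{2.3}$$

Wolpert's error terms are smaller than these. Formula (2.3) follows from his expansion of the curvature tensor in a frame of length gradients: the plane spanned by $N_i,JN_i$ has curvature $-3/(\pi\ell_i)+O(\ell_i)$, and the remaining entries are bounded near $y_0$. We shrink $\mathcal N$ so that $1/2\le|N_i|\le2$.

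By (W2) and compactness,
$$\operatorname{sys}\asymp\operatorname{dist}(\cdot,\partial)^2,\qquad \operatorname{Vol}\{x\in\mathcal M:\operatorname{dist}(x,Z)\le\delta\}\ll\delta^{\kappa(Z)+1}.\tag{2.4}$$

**Lemma 2.1.** *For $T\ge1$ and $0<\delta\le1$, we have $m\{D^Z_T\le\delta\}\ll T\delta^\kappa$.*

*Proof.* If $D_T^Z(v)\le\delta$, then $\gamma^v|_{[0,T+1]}$ spends time at least $\delta$ within $2\delta$ of $Z$. Apply (2.4), the invariance of $m$ and Markov's inequality. ∎

### 2.2. Contraction and distortion

For $X,p\in\mathcal T$, let $\Delta(X,p)$ be the density of volume in polar coordinates about $X$, so that $d\mathrm{Vol}=\Delta\,dt\,d\nu_X$. Along a geodesic from $X$, let $H(t)\ge0$ be the second fundamental form of the sphere of radius $t$. Then
$$H'+H^2=K,\qquad(\log\Delta)'=\operatorname{tr}H.\tag{2.5}$$
We use the standard Riccati comparison: if $\overline H$ is symmetric, $\overline H'+\overline H^2\ge K$, and $\overline H\ge H$ at some time, then $\overline H\ge H$ afterwards. In particular,
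$$K\le b^2\text{ on }[t-s,t]\quad\Longrightarrow\quad H(t)\le b\coth(bs).\tag{2.6}$$

Fix $r_*\in(0,1)$ such that some point is farther than $5r_*$ from $\partial$. Choose $\chi_0\in(0,1]$ such that all sectional curvatures are at most $-\chi_0$ where $\operatorname{dist}(\cdot,\partial)\ge r_*$. Let $\chi=\chi_0$ on the open set $\{\operatorname{dist}(\cdot,\partial)>2r_*\}$, and $\chi=0$ elsewhere.

**Lemma 2.2 (Contraction).** *Let $\gamma:[0,t]\to\mathcal T$ be a geodesic from $X$, with $t\ge2$. Let $p_z$, $0\le z\le\lambda\le r_*$, be a geodesic segment in $\mathcal T$ starting at $\gamma(t)$. Let $c_z:[0,t_z]\to\mathcal T$ be the geodesic from $X$ to $p_z$, and let $Y_z=\partial_zc_z$. Then $|Y_z|\le1$, and*
$$|Y_z(s)|\le\exp\Big(2-\int_s^t\chi\circ\gamma\Big)\qquad(0\le s\le\min(t,t_z)).$$
*Consequently, if $\tilde\gamma$ is another geodesic from $X$ and $\operatorname{dist}(\gamma(t),\tilde\gamma(t))\le r_*$, then*
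$$\operatorname{dist}(\gamma(s),\tilde\gamma(s))\le\exp\Big(2-\int_s^t\chi\circ\gamma\Big)\qquad(0\le s\le t).\tag{2.7}$$

*Proof.* The field $Y_z$ is a normal Jacobi field vanishing at $0$, and $Y_z(t_z)$ is the normal part of $\partial_zp_z$. Since $|Y_z|$ is convex, it is nondecreasing and at most $1$. Hence $c_z(s)$ is within $r_*$ of $\gamma(s)$ for $s\le t-\lambda$.

Suppose $Y_z\not\equiv0$. On this range, $u=|Y_z|'/|Y_z|\ge0$ satisfies $u'\ge\chi\circ\gamma-u^2$. Thus $\tilde u=\min(u,1)$ satisfies $\tilde u'\ge\chi\circ\gamma-\tilde u$ almost everywhere, and
$$\int_s^{t-\lambda}u\ \ge\ \int_s^{t-\lambda}\chi\circ\gamma-1\ \ge\ \int_s^t\chi\circ\gamma-2 .$$
This bounds $|Y_z(s)|$, and integration in $z$ gives (2.7). For $s>t-\lambda$ the right-hand sides exceed $1$, and both claims follow from convexity. ∎

For $C_1\ge1$, let $\Lambda$ be the set of vectors $v$ such that for all $t\ge0$,
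$$\operatorname{dist}(\gamma^v(-t),\partial)\ge\frac1{C_1(1+t)},\qquad\int_{-t}^0\chi\circ\gamma^v\ge\frac t{C_1}-C_1.\tag{2.8}$$
This is a version of a Pesin block. The boundary is a finite union of targets of exponent $3$. So Lemma 2.1, the Borel–Cantelli lemma and the ergodic theorem show that $m(\Lambda)\to1$ as $C_1\to\infty$. Fix $C_1$ so that the vectors of $\Lambda$ based farther than $5r_*$ from $\partial$ have positive measure.

**Lemma 2.3 (Bounded distortion).** *There is $r_0\in(0,r_*/4)$ with the following property. If $\gamma$ is a geodesic from $X$, $n\ge2$ and $\gamma'(n)\in\Lambda$, then*
$$\Delta(X,p)\asymp\Delta(X,\gamma(n))\qquad\text{for }p\in B(\gamma(n),4r_0).$$
*The constants do not depend on $X$, $\gamma$ or $n$.*

*Proof.* Apply Lemma 2.2 to the segment from $\gamma(n)$ to $p$, of length $\lambda\le4r_0$. By (2.8),
$$|Y_z(t)|\ll e^{-(n-t)/C_1}\qquad(0\le t\le t_z).$$
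So $c_z(t)$ is within $O(r_0e^{-(n-t)/C_1})$ of $\gamma(t)$ for $t\le n-\lambda$, and the rest of $c_z$ is within $3\lambda$ of $\gamma(n)$. For small $r_0$, (2.8) and (W3) give
$$\|R\|+\|\nabla R\|\ll(1+|n-t|)^\beta\quad\text{at }c_z(t).$$

Choose an orthonormal frame of $c_z'(0)^\perp$ whose $z$-derivatives have norm at most $|Y_z'(0)|$, and extend it in parallel along $c_z$. Convexity gives $|Y_z'(0)|\le|Y_z(1)|$. If $E$ is a frame vector or $c'_z$, then $\nabla_t\nabla_zE=R(c_z',Y_z)E$. Therefore
$$|\nabla_zE(t)|\le|Y_z(1)|+\int_0^t\|R\|\,|Y_z|\ll(1+|n-t|)^\beta e^{-(n-t)/C_1}.$$
In this frame the matrix $K$ thus satisfies $\|\partial_zK(t)\|\ll e^{-(n-t)/(2C_1)}$.

The symmetric matrix $V=\partial_zH$ satisfies $V'+HV+VH=\partial_zK$, and $V(0+)=0$ because $H=t^{-1}I+O(t)$ smoothly in $z$. Since $H\ge0$, its Hilbert–Schmidt norm obeys
$$\|V(t)\|\le\int_0^t\|\partial_zK\|\ll e^{-(n-t)/(2C_1)}.$$
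Finally,
$$\frac d{dz}\log\Delta(X,p_z)=\int_0^{t_z}\operatorname{tr}V\,dt+\frac{dt_z}{dz}\operatorname{tr}H(t_z).$$
The integral is bounded. So is the last term, by (2.6) and $|dt_z/dz|\le1$. ∎

### 2.3. Wave fronts near a target

**Lemma 2.4.** *Along any geodesic $\gamma$ in $\mathcal N\cap\mathcal T$, the fields $e_i=e_i(\gamma')$ are orthogonal to $\gamma'$ and satisfy*
$$\nabla_te_i=O(1),\qquad|\rho_i'|\le2|e_i|,\qquad(\rho_i^2)''\ge2|e_i|^2-O(\rho_i).$$

*Proof.* Drop the index, and put $a=\langle\gamma',N\rangle=\rho'$ and $b=\langle\gamma',JN\rangle$. Then $e=aJN-bN$ is orthogonal to $\gamma'$, and $|e|^2=(a^2+b^2)|N|^2$. By (2.2) and $\nabla J=0$,
$$a'=3b^2/\rho+O(1),\qquad b'=-3ab/\rho+O(1).$$
On differentiating $e$, the four terms of order $1/\rho$ cancel. Also $(\rho^2)''=2a^2+6b^2+O(\rho)$. ∎

Given $x_0\in\mathcal T$, $y_0\in\overline{\mathcal T}$ and $r_1>0$, we say that a geodesic $\gamma$ in $\mathcal T$ *passes the gate* $(x_0,y_0,r_1)$ at times $t'\le t''$ if
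$$\operatorname{dist}(\gamma(t'),x_0)<r_1,\qquad\operatorname{dist}(\gamma(t''),y_0)<r_1.$$
This is an open condition on the initial vector. It is satisfied by $[x_0,y_0]$.

**Proposition 2.5.** *Let $Z$ be a target with $k$ nodes. There is a gate $(x_0,y_0,r_1)$, with $r_1\le r_*/6$ and with $D=\overline B(x_0,4r_1)$ compact in $\mathcal T$, that has the following property. Suppose that $\operatorname{dist}(X,x_0)\ge2$ and that some geodesic from $X$ passes the gate. Then for all small $\delta$ there is an open set $W\subset\mathcal T\cap B(y_0,2r_1)$ such that:*

- (a) *$W$ lies within $2\delta$ of $Z$, and its volume in $\mathcal T$ is $\gg\delta^{\kappa+1-2k}$;*
- (b) *each geodesic from $X$ spends time $O(\delta)$ in $W$;*
- (c) *for each $p\in W$ there is $x\in[X,p]\cap D$ with $\Delta(X,p)\ll\delta^{-2k}\Delta(X,x)$.*

*The constants and the range of $\delta$ do not depend on $X$.*

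*Proof.* If $k=0$, let $x_0=y_0$ be a lift of $Z$, and take $W=B(y_0,\delta)$ and $x=p$.

Now let $k\ge1$. Choose $y_0$ over $Z$ in a stratum $\mathcal T_\sigma$ with $k$ nodes. By (W2), there is $c_0\in(0,1]$ such that, for arbitrarily small $h$, some $x_0$ at distance $h$ from $y_0$ has $\rho_i(x_0)\ge c_0h$ for all $i$. We take $h\le1/4$ small, with $B(y_0,4h)\subset\mathcal N$, and set $r_1=c_0h/16$. Then $\rho_i\ge c_0h/2$ on $D$. By the CAT(0) inequality, $[X,p]$ meets $D$ for every $p\in B(y_0,2r_1)$.

*Step 1: geodesics ending on the stratum.* Let $y\in\mathcal T_\sigma\cap B(y_0,r_1)$. Along $[X,y]$, each $\rho_i$ falls from at least $c_0h/2$ to $0$ in time at most $2h$. So $|e_i|\ge c_0/8$ somewhere on this part.

If $h$ is small, Lemma 2.4 gives $(\rho_i^2)''\ge2c_1^2$ on the final subsegment of length $3h$, where $c_1=c_0/10$. Both $\rho_i^2$ and its derivative tend to $0$ at $y$. Hence
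$$\rho_i\ge c_1u\quad\text{at distance }u\le3h\text{ from }y\text{ on }[X,y].\tag{2.9}$$

*Step 2: the set $W$.* If $Z$ is a point, let $F=\{y_0\}$. Otherwise let $F$ be a maximal $4\delta$-separated subset of $\mathcal T_\sigma\cap B(y_0,r_1)$, so that $\#F\gg\delta^{-(2d-2k)}$. Let $p_y$ be the point of $[X,y]$ at distance $\delta$ from $y$, and put
$$W=\bigcup_{y\in F}B(p_y,c_1\delta/4).$$
These balls are disjoint, and by (2.9) their closures avoid $\partial$. Each has volume $\gg\delta^{2d}$, since the curvature is negative. This proves (a).

Fix $p\in B(p_y,c_1\delta/4)$, and let $s$ denote distance from $p$ along $[X,p]$. The affinely parametrized segments $[X,p]$ and $[X,p_y]$ stay within $c_1\delta/4$ of each other. The $\rho_i$ are $2$-Lipschitz, so (2.9) gives
$$\rho_i\asymp s+\delta\qquad(0\le s\le2h).\tag{2.10}$$
The set $W$ has diameter less than $2h$, and $\rho_1\le4\delta$ on $W$. Hence every point of $W\cap[X,p]$ has $s\ll\delta$. This proves (b).

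*Step 3: the curvature along $[X,p]$.* Let $E_i$ be the parallel field along $[X,p]$ that equals $e_i$ at $p$. Lemma 2.4 gives $e_i=E_i+O(s)$ and
$$(\rho_i^2)''\ge2|E_i|^2-O(s+\delta).$$
At $p$ we have $(\rho_i^2)'=O(\delta)$. Integrating twice gives $|E_i|^2s^2\le\rho_i^2+O(\delta s+s^3)$ for $\delta\le s\le2h$. By (2.10),
$$\frac{|E_i|^2}{\rho_i^2}\le\frac1{s^2}+O\Big(\frac\delta{s^3}+\frac1s\Big).$$

Let $\Pi$ be the orthogonal projection onto the span of the $E_i$. It is parallel and has rank at most $k$. The operator $\sum_i\rho_i^{-2}E_i\otimes E_i$ has the same nonzero eigenvalues as the Gram matrix $\big(\langle E_i,E_l\rangle/\rho_i\rho_l\big)$. By (2.1) at $p$, the off-diagonal entries of this matrix are $O(\delta/s^2)=O(1/s)$. Thus (2.3) yields
$$K\le\frac6{s^2}\,\Pi+A\Big(\frac\delta{s^3}+\frac1s\Big)I\qquad(\delta\le s\le2h)\tag{2.11}$$
for some constant $A$.

*Step 4: the Jacobian.* Choose $x\in[X,p]\cap D$. It corresponds to some $s\in[h/2,2h]$. Put
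$$\overline H=\frac2s\,\Pi+A\Big(1+\frac\delta{s^2}+\log\frac1s\Big)I .$$
Since $d/dt=-d/ds$, (2.11) gives $\overline H'+\overline H^2\ge K$. The curvature is bounded near $D$. So by (2.6) we may enlarge $A$ to ensure $\overline H\ge H$ at $x$.

It follows that $H\le\overline H$ from $x$ until $s=\delta$. The integral of $\operatorname{tr}H$ over this part is therefore at most $2k\log(1/\delta)+O(1)$. For $s\le2\delta$ we have $\|K\|\ll\delta^{-2}$, so (2.6) gives $\|H\|\ll1/\delta$ for $s\le\delta$. This last part contributes $O(1)$. Now (c) follows from (2.5). ∎

## 3. Coding of Weil–Petersson geodesics

### 3.1. Itineraries and digits

Choose a point of $\mathcal T$ that has trivial stabilizer, is farther than $5r_*$ from $\partial$, and lies in the support of the projection of $m|_\Lambda$. Let $U$ be the open ball of radius $r_0$ about it. Decrease $r_0$ so that the $\Gamma$-translates of $\overline U$ are disjoint.

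The vectors based within $\eta$ of $\Gamma\,\partial U$ have $m$-measure $O(\eta)$. By the Borel–Cantelli lemma, almost every $v$ admits $r\in(0,r_0)$ with
$$\operatorname{dist}(\gamma^v(-l),\Gamma\,\partial U)>re^{-l/C_1}\qquad(l=0,1,2,\dots).\tag{3.1}$$
This device is familiar from the partitions of Ledrappier and Strelcyn [LS82]. Fix $r$ such that the set $B_0$ of vectors of $\Lambda$ based in $U$ and satisfying (3.1) has positive measure.

Take a gate for each $Z\in\mathcal Z$ from Proposition 2.5. Choose $v_1$ in the support of $m|_{B_0}$ whose forward orbit is equidistributed. The geodesic $\gamma^{v_1}$ passes translates of each gate at arbitrarily late times. After translating the gates, we may assume that for $v=v_1$ and each $Z\in\mathcal Z$:
$$\gamma^v\text{ passes the gate of }Z\text{ at times }1\le t_Z'\le t_Z'',\qquad\int_0^{t''_Z-1}\chi\circ\gamma^v>2+C_1+\log\frac1r.\tag{3.2}$$
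With these times fixed, (3.2) holds on a neighborhood of $v_1$. Let $B$ be the intersection of that neighborhood with $B_0$. Its image in $T^1\mathcal M$ has measure $b>0$.

Fix an integer $L\ge1+\max_Zt_Z''$, and put
$$f=1+\sum_{Z\in\mathcal Z}\log^+\frac1{D_L^Z}.$$
Lemma 2.1 shows that $f\in L^1(m)$.

Consider the vectors whose forward geodesic exists forever, misses every $Z\in\mathcal Z$, and satisfies the ergodic theorem for $\phi_1$ and the functions $1_{\Gamma B}$ and $f1_{\{f>M\}}$, $M\in\mathbb N$. By Fubini's theorem, for almost every $X$ those based at $X$ form a set $\Omega$ of full $\nu_X$-measure. Fix such an $X$.

**Definition 3.1.** The *symbol* of $v\in\Omega$ at an integer time $n\ge2$ is the translate of $U$ containing $\gamma^v(n)$, or a blank if there is none. Let $Q_n(v)$ be the set of vectors in $\Omega$ with the same symbols as $v$ up to time $n$. The time $n$ is *active* for $v$ if $\phi_nw\in\Gamma B$ for some $w\in Q_n(v)$.

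The sets $Q_n(v)$ form a refining sequence of countable partitions. At an active time, $\gamma^v(n)\in\Gamma U$.

**Definition 3.2.** Let $t_1$ be the first active time. Given $t_j$, let $t_{j+1}$ be the first active time $n\ge t_j+L$ such that
$$\sup_{Q_n(v)}D_L^Z\circ\phi_{t_j}\le2\inf_{Q_n(v)}D_L^Z\circ\phi_{t_j}\qquad\text{for all }Z\in\mathcal Z.\tag{3.3}$$
The *digits* of $v$ are
$$a_j^Z(v)=\Big(\sup_{Q_{t_{j+1}}(v)}D_L^Z\circ\phi_{t_j}\Big)^{-1}.$$

The $t_j$ are stopping times, and we show next that they are finite. Let $\mathcal G_j$ be generated by the sets $Q_{t_j(v)}(v)$. The measurability assertions and part (1) of Theorem 1.1 then hold by construction.

### 3.2. Return times

**Proposition 3.3.** *On $\Omega$ all $t_j$ are finite, and $t_j\le Cj$ for large $j$. The constant $C$ does not depend on $X$.*

*Proof.* Every $n\ge2$ with $\phi_nv\in\Gamma B$ is active, and such times have density $b$. In particular $t_1<\infty$.

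Suppose $t_j<\infty$, and let $n$ be the $l$-th active time after $t_j+L$. Each visit to $\Gamma U$ at an integer time is preceded by an interval of length $r_*$ on which $\chi\circ\gamma^v=\chi_0$. If $w\in Q_n(v)$, then $\gamma^w(n)$ is within $2r_0$ of $\gamma^v(n)$. By (2.7), the two geodesics are within $e^{2-\chi_0r_*l}$ of each other throughout $[0,t_j+L]$. Hence
$$|D_L^Z(\phi_{t_j}w)-D_L^Z(\phi_{t_j}v)|\le e^{2-\chi_0r_*l}.$$
Condition (3.3) holds once the right side is at most $\frac13\min_ZD_L^Z(\phi_{t_j}v)$. So $t_{j+1}$ is finite, and $[t_j,t_{j+1})$ contains at most $C_2f(\phi_{t_j}v)$ active times, for a constant $C_2$.

Choose $M$ with $C_2\int_{\{f>M\}}f\,dm\le b/2$. Counting the active times before $t_{j+1}$ gives
$$(b+o(1))\,t_{j+1}\le C_2Mj+C_2\sum_{n<t_{j+1}}(f1_{\{f>M\}})(\phi_nv)\le C_2Mj+(b/2+o(1))\,t_{j+1}.$$
The proposition follows. ∎

## 4. A Galambos-type bound

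**Proposition 4.1.** *There is $c>0$, independent of $X$, such that if $n$ is active for $v$ and $Q=Q_n(v)$, then*
$$\nu_X\{w\in Q:D_L^Z(\phi_nw)\le\delta\}\ge c\,\delta^{\kappa(Z)}\nu_X(Q)\qquad(Z\in\mathcal Z,\ 0<\delta\le1).$$

*Proof.* It suffices to treat small $\delta$, with $2\delta$ in place of $\delta$ on the left. After changing $v$ within $Q$ and applying an element of $\Gamma$, we may assume $\phi_nv\in B$. Put $\gamma=\gamma^v$ and $\Delta_0=\Delta(X,\gamma(n))$.

For $w\in Q$, the segment $\gamma^w[n-r_0,n]$ lies in $B(\gamma(n),3r_0)$, a ball of bounded volume. Polar coordinates and Lemma 2.3 give
$$\nu_X(Q)\ll1/\Delta_0.\tag{4.1}$$

By (3.2), $\gamma$ passes the gate $(x_0,y_0,r_1)$ of $Z$ at times $n+t_Z'$ and $n+t_Z''$. Let $W$ be given by Proposition 2.5, and let $\Sigma$ be the set of $w\in\Omega$ whose geodesic meets $W$.

We claim that $\Sigma\subset Q$. Let $w\in\Sigma$, and let $p\in W$ lie on $\gamma^w$. The point $p$ is within $3r_1$ of $\gamma(n+t_Z'')$, so it is reached at a time within $3r_1$ of $n+t''_Z$. At the earlier of these two times, $\gamma$ and $\gamma^w$ are within $6r_1\le r_*$ of each other. By (2.7), (2.8) and (3.2),
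$$\operatorname{dist}(\gamma(n-l),\gamma^w(n-l))\le re^{-l/C_1}\qquad(0\le l\le n).$$
By (3.1), the two geodesics have the same symbols up to time $n$. This proves the claim. Since $p$ is reached during $[n,n+L]$, we also have $D_L^Z(\phi_nw)\le2\delta$.

Next we bound $\Delta(X,p)$. Let $x\in[X,p]\cap D$ be the point in Proposition 2.5(c). It comes after $\gamma^w(n)$, because $t_Z'\ge1>5r_1$. The segment from $\gamma^w(n-r_0)$ to $x$ joins two fixed compact subsets of $\mathcal T$. By geodesic convexity it lies in a fixed compact subset of $\mathcal T$, so its length and the curvature along it are bounded. Now (2.5), (2.6) and Lemma 2.3 give
$$\Delta(X,p)\ll\delta^{-2k}\Delta(X,x)\ll\delta^{-2k}\Delta(X,\gamma^w(n))\ll\delta^{-2k}\Delta_0 .$$

Compute the volume of $W$ in polar coordinates. By Proposition 2.5(a) and (b),
$$\delta^{\kappa+1-2k}\ll\operatorname{Vol}(W)\ll\nu_X(\Sigma)\cdot\delta\cdot\delta^{-2k}\Delta_0 .$$
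Together with (4.1), this gives $\nu_X(\Sigma)\gg\delta^\kappa\nu_X(Q)$. ∎

*Proof of Theorem 1.1.* Parts (1) and (2) were proved in Section 3. By (1), the inequality $D_L^Z(\phi_{t_j}v)\le1/(2x)$ implies $a_j^Z\ge x$. Part (3) follows by applying Proposition 4.1 on each atom of $\mathcal G_j$. ∎

Since $a_j^Z$ is $\mathcal G_{j+1}$-measurable, repeated conditioning gives, for any numbers $x_j\ge1$,
$$\nu_X\{a_j^Z<x_j\text{ for }N_1\le j\le N_2\}\le\exp\Big(-c\sum_{j=N_1}^{N_2}x_j^{-\kappa}\Big).\tag{4.2}$$

## 5. The logarithm law

*Proof of Theorem 1.2.* Apply Theorem 1.1 to a family containing $Z$, and write $a_j=a_j^Z$. Statements that hold $\nu_X$-almost surely for almost every $X$ hold $m$-almost surely.

(1) We may assume $\psi\le1$. By Lemma 2.1, the set of $v$ with $\operatorname{dist}(\gamma^v(t),Z)\le\psi(t)$ for some $t\in[n,n+1]$ has measure $O(\psi(n)^\kappa)$. The Borel–Cantelli lemma settles the convergent case.

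In the divergent case, put $x_j=1/\psi(Cj+L)$. Monotonicity gives $\sum x_j^{-\kappa}=\infty$. By (4.2), almost surely $a_j\ge x_j$ for infinitely many $j$. For each large such $j$, there is $t\in[t_j,t_j+L]$ with
$$\operatorname{dist}(\gamma^v(t),Z)\le1/a_j\le\psi(Cj+L)\le\psi(t).$$

(2) The first inequality follows from Lemma 2.1. For the last, put $N(T)=\lfloor T/(2C)\rfloor$. Almost surely $t_{N(T)}+L\le T$ for all large $T$, and then
$$D_T^Z\le\Big(\max_{j\le N(T)}a_j\Big)^{-1}.\tag{5.1}$$
Applying (4.2) with $x_j=T^{1/\kappa}/y$ gives
$$\limsup_{T\to\infty}\nu_X\{T^{1/\kappa}D_T^Z>y\}\le\exp\big(-cy^\kappa/(2C)\big).$$
The constants do not depend on $X$, so we may integrate over $X$ using the reverse Fatou lemma.

(3) By (4.2), for large $l$,
$$\nu_X\Big\{\max_{j\le2^l}a_j<\Big(\frac{c\,2^l}{2\log l}\Big)^{1/\kappa}\Big\}\le l^{-2}.$$
The Borel–Cantelli lemma and (5.1) give $D_T^Z\ll(\log\log T/T)^{1/\kappa}$ almost surely.

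Conversely, let $\varepsilon>0$. By (1), almost every geodesic satisfies $\operatorname{dist}(\gamma^v(t),Z)>t^{-1/\kappa-\varepsilon}$ for all large $t$, and by Lemma 2.1 it never meets $Z$. Hence $D_T^Z\ge T^{-1/\kappa-\varepsilon}$ for all large $T$. ∎

*Proof of Corollary 1.3.* The boundary of $\overline{\mathcal M}$ is the union of finitely many closed strata $Z_1,\dots,Z_q$ with one node, each of exponent $3$. By (2.4),
$$\operatorname{sys}\asymp\min_i\operatorname{dist}(\cdot,Z_i)^2,\qquad S_T\asymp\min_i\big(D_T^{Z_i}\big)^2 .$$
Theorem 1.2(1), applied to constant multiples of $\psi^{1/2}$, gives the integral test. Part (3) gives the limit $2/3$, and part (2) gives tightness. ∎
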